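\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\laweq{\buildrel \mathrm{d} \over =}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\p{\mathbb{P}}
\def\d{\mathrm{d}}
\def\id{\mathds{1}}
\def\cx{\le_{\rm cx}}
\def\sP{\mathsf{P}}
\def\sR{\mathsf{R}}
\def\sL{\mathsf{L}}
\def\sW{\mathsf{W}}
\def\sS{\mathsf{S}}
\DeclareMathOperator{\osc}{osc}

\title{Exact risk--insurance parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
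\maketitle

\begin{abstract}
An agent is insurance propense if they prefer a payment tied to their own loss over any other payment with the same distribution. For transitive and continuous preferences, this attitude is known to characterize strong risk aversion. We show that the characterization comes from an exact identity. Two integrable risks are ordered in the convex order if and only if they are distributed as $Z-I(Z)$ and $Z-I(W)$, for one increasing 1-Lipschitz indemnity $I$ and one pair of identically distributed $Z$ and $W$. Hence, neither continuity nor transitivity is needed. We then determine which notions of risk aversion insurance can characterize. For continuous indemnities, exactly five such notions are independent of the origin and the unit of money. If the unit may matter, nonnegative 1-Lipschitz indemnities yield a one-parameter chain of notions; for a health plan, the parameter is the out-of-pocket maximum minus the deductible.
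\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

A weakly risk-averse agent prefers the mean of a risk to the risk itself \citep{P64,A65}. A strongly risk-averse agent dislikes every increase in the convex order \citep{RS70}. \citet{MMWW25} gave both notions a foundation in insurance choices. They ask whether an agent facing a loss $Z$ prefers the payment $I(Z)$ to a payment $I(W)$ with the same price and the same distribution, but triggered by another index $W$. This preference is called \emph{insurance propensity}. For full insurance, it is equivalent to weak risk aversion. For proportional or deductible-limit insurance, it is equivalent to strong risk aversion, provided that the preference is continuous.

\citet{CWW25} named such equivalences \emph{risk--insurance parity}. They showed that a single proportional contract already characterizes strong risk aversion. They also found that deductible and limit contracts characterize three intermediate notions, called right-, left- and dual-handle risk aversion, whereas no set of 1-Lipschitz contracts characterizes the monotone risk aversion of \citet{Q92}. These results leave three questions.
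\begin{enumerate}
\item The characterizations of strong risk aversion break an increase in risk into a chain of elementary spreads and then pass to a limit. A violation of strong risk aversion may thus be dispersed over arbitrarily many insurance choices. Is every increase in risk, by itself, an insurance choice?
\item Five notions of risk aversion have been characterized through insurance, and one has been excluded. What is the complete list?
\item Many contracts fix monetary amounts, such as an out-of-pocket maximum. What attitude toward risk does propensity to such a contract reveal?
\end{enumerate}

Our main result, Theorem~\ref{th:exact}, answers the first question. For integrable $X$ and $Y$,
\begin{equation}\label{eq:main}
X\cx Y\quad\iff\quad X\laweq Z-I(Z)\ \text{ and }\ Y\laweq Z-I(W)
\end{equation}
for some increasing 1-Lipschitz function $I$ and some $Z\laweq W$. In words, every increase in risk is the basis risk of one insurance contract. It follows that insurance propensity and strong risk aversion coincide for every preference that depends only on distributions, even a discontinuous or intransitive one. Moreover, each violation of strong risk aversion appears at its full size in a single insurance choice.

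Theorem~\ref{th:five} answers the second question. Take any set of contracts with continuous indemnities and arbitrary pricing. If the notion that it characterizes does not depend on the origin and the unit of money, then this notion is weak, right-handle, left-handle, dual-handle or strong risk aversion. The list of \citet{CWW25} is therefore complete. Theorem~\ref{th:depth} answers the third question. Without invariance to the unit, a continuum of new notions appears between handle risk aversion and strong risk aversion, and the notion attached to a contract can be read from its retention function.

The implication from right to left in \eqref{eq:main} is the classical minimality of counter-monotonic sums; see \citet[Corollary 3.28]{R13}, \citet{CL13} and, for infinite means, \citet{CW25}. To our knowledge, the converse was known in general only for constant $X$. In that case it says that a zero-mean risk is distributed as the difference of two identically distributed risks. This is Lemma~1 of \citet{MMWW25}; it is related to the coboundary theorem of \citet{K84}, and \citet{W26} gave a short proof. For nonconstant $X$, the payment must also be comonotonic with the retained loss, and this constraint is the main difficulty. Other characterizations of the convex order use martingales \citep{S65} or optimal transport \citep{WZ23}. \citet{HLW26} characterized strong risk aversion through diversification, assuming transitivity and semicontinuity.

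Section~\ref{sec:prelim} fixes the setting. Sections~\ref{sec:exact}, \ref{sec:five} and \ref{sec:depth} treat the three questions in turn, and Section~\ref{sec:concl} concludes. All proofs are in the appendix.

\section{Preliminaries on preferences and contracts}\label{sec:prelim}

\subsection{Risk preferences}

Random variables live on an atomless probability space $(\Omega,\mathcal F,\p)$ and represent losses. For a random variable $X$, we write $F_X$ for its distribution function, $q_X$ for its left quantile function, and $\underline X$ and $\overline X$ for its essential infimum and supremum. We put $\osc X=\overline X-\underline X$. For a function $f$ on a set $A$, we put $\osc_A f=\sup_A f-\inf_A f$. Monotonicity is meant in the weak sense.

For $X,Y\in L^1$, the \emph{convex order} $X\cx Y$ means that $\E[X]=\E[Y]$ and $\E[(X-t)_+]\le\E[(Y-t)_+]$ for all $t\in\R$. Equivalently \citep[Section 3.A]{SS07},
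\begin{equation}\label{eq:quant}
\int_p^1 (q_Y-q_X)\ge 0\quad\text{for all }p\in[0,1),\text{ with equality at }p=0.
\end{equation}

A binary relation $\succsim$ on $L^\infty$ is \emph{distributional} if whether $X\succsim Y$ holds depends only on the laws of $X$ and $Y$. It is a \emph{risk preference} if it is also reflexive and transitive. A risk preference is \emph{continuous} if $X_n\succsim Y_n$ for all $n$ implies $X\succsim Y$ whenever the two sequences are uniformly bounded and converge almost surely to $X$ and $Y$. Passing to quantile functions shows that almost sure convergence may be replaced here by convergence in distribution.

A relation is \emph{weakly risk averse} if $\E[X]\succsim X$ for all $X$. It is \emph{strongly risk averse} if $X\cx Y$ implies $X\succsim Y$.

\subsection{Contracts and insurance propensity}

We follow the terminology of \citet{CWW25}. An \emph{indemnity} is a nonconstant increasing function $I:\R\to\R$. It is \emph{LC} if it is 1-Lipschitz, which means that its \emph{retention}
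\[
r_I(z)=z-I(z)
\]
is increasing too. A \emph{premium principle} is a law-invariant functional $\rho:L^\infty\to\R$. A \emph{$\rho$-priced contract} is a mapping $C(Z)=\rho(I(Z))-I(Z)$, and it is \emph{standard} if $\rho$ is a constant premium $\pi$. The members of a contract set may use different premium principles.

\begin{definition}
A relation $\succsim$ is \emph{insurance propense} to a contract set $\mathcal C$ if
\[
Z+C(Z)\succsim Z+C(W)\quad\text{for all }C\in\mathcal C\text{ and all }Z,W\in L^\infty\text{ with }Z\laweq W.
\]
\end{definition}

Since $Z$ and $C(Z)$ are counter-monotonic, we always have \citep[Corollary 3.28]{R13}
\begin{equation}\label{eq:classic}
Z+C(Z)\cx Z+C(W).
\end{equation}
Thus, strong risk aversion implies insurance propensity to every contract set.

\section{One comparison is enough}\label{sec:exact}

\subsection{A representation of the convex order}

The next theorem shows that the pairs in \eqref{eq:classic} exhaust the convex order.

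\begin{theorem}\label{th:exact}
For $X,Y\in L^1$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $X\cx Y$;
\item there exist an LC indemnity $I$ and real-valued random variables $Z\laweq W$ such that
\[
X\laweq Z-I(Z)\quad\text{and}\quad Y\laweq Z-I(W).
\]
\end{enumerate}
If {\rm(i)} holds and $Y$ is bounded, then one can choose $Z$ bounded, $I\ge0$ and $\osc I(Z)\le 2\osc Y$.
\end{theorem}

The bound on the indemnity does not depend on how many elementary spreads separate $X$ from $Y$. For unbounded risks, we make no claim on the integrability of $Z$; only the two final positions are required to be integrable.

\begin{example}
Let $X$ and $Y$ take the values $(1,1,1,6,6)$ and $(0,0,3,4,8)$ on five equally likely states. The two-layer indemnity $I(z)=(z-1)_+\wedge2+(z-8)_+\wedge 2$ represents this pair as follows.
\begin{center}
\begin{tabular}{lrrrrr}
\toprule
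Loss $Z$ & 1&2&3&8&10\\
Index $W$ & 2&3&1&10&8\\
Insurance payment $I(Z)$ & 0&1&2&2&4\\
Index payment $I(W)$ & 1&2&0&4&2\\
\midrule
$X=Z-I(Z)$ & 1&1&1&6&6\\
$Y=Z-I(W)$ & 0&0&3&4&8\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

For bounded risks, the proof looks for the quantile function $j$ of the payment. It suffices that $j$ be increasing and have the same distribution as $j-(q_Y-q_X)$. This is a fixed-point equation for a nonexpansive map. We solve a damped version of it, and a covering argument based on \eqref{eq:quant} bounds the solution independently of the damping. An unbounded pair is cut into countably many bounded pairs, whose indemnities are then stacked.

\begin{remark}
Theorem~\ref{th:exact} has no analogue within simple random variables. Let $X=0$, and let $Y$ have mean zero and values $-1$ and $\sqrt2$. Then (ii) gives $Y\laweq Z-W$. If $Z$ were simple, the transitions from $W$ to $Z$ would contain a cycle. This is impossible, because no nonempty sum of terms $-1$ and $\sqrt2$ vanishes.
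\end{remark}

\subsection{Parity without continuity or transitivity}

Let $\mathcal C_\rho$ be the set of all $\rho$-priced contracts with a nonnegative LC indemnity.

\begin{corollary}\label{co:exact}
Let $\rho$ be any premium principle.
\begin{enumerate}[label={\rm(\roman*)}]
\item A distributional relation is strongly risk averse if and only if it is insurance propense to $\mathcal C_\rho$.
\item If a real function $\Delta(X,Y)$ on $L^\infty\times L^\infty$ depends only on the laws of $X$ and $Y$, then
\[
\sup_{X\cx Y}\Delta(X,Y)=\sup_{C\in\mathcal C_\rho,\ Z\laweq W}\Delta\big(Z+C(Z),\,Z+C(W)\big).
\]
\end{enumerate}
\end{corollary}

Item (i) covers discontinuous criteria, such as quantiles and lexicographic rules, as well as the intransitive preferences of \citet{F82}. Item (ii) matters for elicitation. Suppose that an agent minimizes a law-invariant functional $V$, and let $\Delta(X,Y)=V(X)-V(Y)$. If the agent satisfies insurance propensity up to an error $\varepsilon$, then they are strongly risk averse up to the same error $\varepsilon$. An argument by chains would add one such error per link.

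Item (ii) also applies to comparative attitudes. Let $\kappa_A(X,Y)$ and $\kappa_B(X,Y)$ be the amounts that two agents would pay to replace $Y$ by $X$, assumed to depend only on the laws. Then $\kappa_A\le\kappa_B$ on all pairs in convex order if and only if this holds on all insurance pairs. This extends the link that \citet{MMWW25} found between insurance and the comparison of \citet{R81}.

Unlike $\mathcal C_\rho$, the family of proportional contracts does need continuity.

\begin{example}
Let $X\succsim Y$ mean that either $X\laweq Y$, or $X$ is nonconstant and $X\cx Y$. By \eqref{eq:classic}, this risk preference is insurance propense to every contract with indemnity $z\mapsto\alpha z$, $\alpha\in(0,1)$. It is not even weakly risk averse.
\end{example}

\section{Five notions of risk aversion}\label{sec:five}

We now turn to arbitrary contract sets, and we return to the continuous risk preferences for which \citet{CWW25} defined risk--insurance parity.

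\subsection{Invariant notions and handles}

We identify a \emph{notion} of risk aversion with the class of continuous risk preferences that exhibit it. Let $\sW$ and $\sS$ be weak and strong risk aversion, and let $\sP(\mathcal C)$ be insurance propensity to $\mathcal C$. Risk--insurance parity between $\mathcal C$ and a notion $\mathsf N$ is the equality $\sP(\mathcal C)=\mathsf N$.

\begin{definition}
For $\lambda>0$ and $c\in\R$, let $X\succsim^{\lambda,c}Y$ mean $\lambda X+c\succsim\lambda Y+c$. A notion is \emph{affine invariant} if it contains all the preferences $\succsim^{\lambda,c}$ whenever it contains $\succsim$. It is \emph{translation invariant} if this holds for $\lambda=1$.
\end{definition}

Invariance restricts the notion and not the agent. For example, expected utility maximizers may display any wealth effects, yet concavity of their utility is unaffected by a change in the origin or the unit of money. All the classical notions mentioned in this paper are affine invariant.

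\begin{definition}
For $v\in[0,\infty]$ and $X,Y\in L^\infty$, write $X\le^{\rm R}_vY$ if
\[
X\cx Y\quad\text{and}\quad F_X(t)\le F_Y(t)\ \text{ for all }t<\overline X-v.
\]
Write $X\le^{\rm L}_vY$ if $-X\le^{\rm R}_v-Y$. \emph{Right-handle risk aversion of depth $v$}, denoted by $\sR_v$, requires $X\succsim Y$ whenever $X\le^{\rm R}_vY$. The left-handle notion $\sL_v$ is defined from $\le^{\rm L}_v$ in the same way. By convention, $\sR_{-\infty}=\sL_{-\infty}=\sW$.
\end{definition}

An agent in $\sR_v$ dislikes the increases in risk that worsen only outcomes within $v$ of the worst case. The classes $\sR_v$ and $\sL_v$ shrink as $v$ grows, and $\sR_\infty=\sL_\infty=\sS$. On simple random variables, $\le^{\rm R}_0$ is the right-handle convex order of \citet[Proposition 5]{CWW25}. By Lemma~\ref{lem:discrete} below, $\sR_0$, $\sL_0$ and $\sL_0\cap\sR_0$ are therefore their right-, left- and dual-handle risk aversion.

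\begin{proposition}\label{prop:distinct}
The notions $\sL_u\cap\sR_v$, for $u,v\in\{-\infty\}\cup[0,\infty)$, are distinct from one another and from $\sS$. They remain distinct when restricted to complete preferences.
\end{proposition}

\subsection{The classification}

Call an indemnity \emph{elementary} if it has the form
\begin{equation}\label{eq:elem}
I(z)=c+(z-\beta)_+-(\alpha-z)_+,
\end{equation}
where $c\in\R$, $-\infty\le\alpha\le\beta\le\infty$, and at least one of $\alpha,\beta$ is finite. There are four types, and we attach a notion to each.
\begin{center}
\begin{tabular}{lll}
\toprule
Type & Parameters & Notion\\
\midrule
Full & $\alpha=\beta$ & $\sW$\\
Deductible & $\alpha=-\infty$ & $\sR_0$\\
Limit & $\beta=\infty$ & $\sL_0$\\
Corridor & $-\infty<\alpha<\beta<\infty$ & $\sL_0\cap\sR_0$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}\label{th:five}
Let $\mathcal C$ be a nonempty contract set with continuous indemnities, and suppose that $\sP(\mathcal C)$ is affine invariant. If some indemnity in $\mathcal C$ is not elementary, then $\sP(\mathcal C)=\sS$. Otherwise, $\sP(\mathcal C)$ is the intersection of the notions attached to the types present in $\mathcal C$.

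Consequently, the affine-invariant notions that satisfy risk--insurance parity with some nonempty set of contracts with continuous indemnities are exactly
\[
\sW,\qquad \sR_0,\qquad \sL_0,\qquad \sL_0\cap\sR_0,\qquad \sS.
\]
\end{theorem}

The theorem allows any pricing rule, and it allows indemnities that grow faster than the loss. It also leads to a simple test that excludes a notion from parity.

\begin{corollary}\label{co:double}
In the setting of Theorem~\ref{th:five}, suppose that every preference in $\sP(\mathcal C)$ satisfies $X\succsim 2X$ for all $X$ with mean zero. Then $\sP(\mathcal C)=\sS$.
\end{corollary}

Monotone, left-monotone and right-monotone risk aversion \citep{Q92,J89,CCM04} all imply aversion to doubling a fair gamble, and all are strictly weaker than strong risk aversion. Hence, none of them is characterized by contracts with continuous indemnities. \citet[Proposition 13]{CWW25} proved this for monotone risk aversion and LC indemnities.

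Continuity of the indemnities cannot be dropped from Theorem~\ref{th:five}.

\begin{example}\label{ex:floor}
Let $\mathcal C$ consist of the standard contracts with indemnities $z\mapsto\lambda\lfloor z/\lambda\rfloor$, for all $\lambda>0$ and all premiums. Then $\sP(\mathcal C)$ is affine invariant and differs from all five notions; see Appendix~\ref{app:floor}.
\end{example}

\section{Out-of-pocket maximums and the depth of a contract}\label{sec:depth}

We next keep translation invariance and let the unit of money matter. Define the \emph{right depth} and the \emph{left depth} of an LC indemnity by
\[
v(I)=\osc_{\{I>\inf I\}}r_I\qquad\text{and}\qquad u(I)=\osc_{\{I<\sup I\}}r_I.
\]
For an indemnity that pays nothing on small losses, $v(I)$ measures how much the retained loss can still vary, given that a claim is paid.

\begin{theorem}\label{th:depth}
Let $\mathcal C$ be a nonempty contract set in which each indemnity is LC and is either full or has an unbounded retention. If $\sP(\mathcal C)$ is translation invariant, then $\sP(\mathcal C)=\sL_u\cap\sR_v$, where
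\[
u=\sup\{u(I):\sup r_I=\infty\},\qquad v=\sup\{v(I):\inf r_I=-\infty\}.
\]
Here, $I$ runs over the indemnities in $\mathcal C$, and $\sup\varnothing=-\infty$. Each notion $\sL_u\cap\sR_v$ is obtained from at most two indemnities, offered at all premiums.
\end{theorem}

The assumption on the retention covers full, proportional, deductible, limit and deductible-limit insurance, as well as every nonnegative LC indemnity. In the last case, the classification reduces to one parameter.

\begin{corollary}\label{co:chain}
If $\mathcal C$ is a nonempty contract set with nonnegative LC indemnities and $\sP(\mathcal C)$ is translation invariant, then $\sP(\mathcal C)=\sR_v$, where $v$ is the supremum of the right depths in $\mathcal C$.
\end{corollary}

These notions form a strictly decreasing chain of classes, running from right-handle risk aversion at $v=0$ to strong risk aversion at $v=\infty$.

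\begin{example}
Consider a health plan with deductible $d$, cost-sharing rate $\gamma\in(0,1)$ and out-of-pocket maximum $m\ge d$. Its retention is $\min\{z,\ d+\gamma(z-d),\ m\}$, so its right depth is $m-d$. Insurance propensity to this plan at all premiums is equivalent to $\sR_{m-d}$. The cost-sharing rate plays no role. Removing the out-of-pocket maximum, or capping the insurer's payment, makes the depth infinite and yields strong risk aversion.
\end{example}

\section{Conclusion}\label{sec:concl}

The convex order is exactly the relation between an insured loss and the same loss covered by a misaligned copy of the insurance payment. The equivalence between strong risk aversion and insurance propensity is thus a fact about distributions, and it needs no further assumption on the agent. Smaller sets of contracts with continuous indemnities characterize only five affine-invariant notions, and fixed monetary amounts in a contract give rise to the handle notions of positive depth.

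Two cases remain unclassified: discontinuous indemnities, where Example~\ref{ex:floor} shows that further notions arise, and, under translation invariance alone, indemnities that are not LC or have a bounded nonconstant retention.

\appendix

\section{Proofs of all results}

\subsection{Proof of Theorem~\ref{th:exact}}

For $f\in L^1(0,1)$, let $f^*$ be its increasing rearrangement, that is, its quantile function under Lebesgue measure. Recall that $\|f^*-g^*\|_1\le\|f-g\|_1$. The first lemma is the core of the proof. It uses the standard device of approximating a nonexpansive map by contractions \citep{B65}.

\begin{lemma}\label{lem:fixed}
Let $X\cx Y$ be bounded, and put $d=q_Y-q_X$. There is an increasing function $j$ on $(0,1)$ such that $\osc_{(0,1)}j\le2\osc Y$, and $j-d$ has the same distribution as $j$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closed subset of $L^1(0,1)$ formed by the increasing functions with integral zero, and fix $\theta\in(0,1)$. Since $\int_0^1d=0$, the map $j\mapsto\theta\,(j-d)^*$ is a contraction of $\mathcal K$. Let $j_\theta$ be its fixed point, taken left-continuous. We claim that
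\begin{equation}\label{eq:apriori}
\osc_{(0,1)}j_\theta\le2\osc Y.
\end{equation}

We may assume that $j_\theta$ is not identically zero. Then $\int_p^1j_\theta>0$ for all $p\in(0,1)$. Put $f=j_\theta-d$. By \eqref{eq:quant}, for every $p\in(0,1)$,
\[
\int_p^1f^*=\frac1\theta\int_p^1j_\theta>\int_p^1j_\theta\ge\int_p^1f .
\]
If $f(a)\le f(b)$ held for all $a<p<b$, the first and last integrals would be equal. Hence, there exist $a<p<b$ in $(0,1)$ with $f(a)>f(b)$. As $q_X$ is increasing, this gives
\begin{equation}\label{eq:local}
j_\theta(b)-j_\theta(a)<d(b)-d(a)\le q_Y(b)-q_Y(a).
\end{equation}

The open intervals $(a,b)$ satisfying \eqref{eq:local} therefore cover $(0,1)$. Given $[s,t]\subset(0,1)$, choose a minimal finite subcover $(a_1,b_1),\dots,(a_m,b_m)$ of $[s,t]$, ordered by left endpoints. Minimality gives $a_{i+1}<b_i\le a_{i+2}$ whenever these indices exist. Summing separately over odd and even $i$, we obtain
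\[
j_\theta(t)-j_\theta(s)\le\sum_{i=1}^m\big(j_\theta(b_i)-j_\theta(a_i)\big)\le\sum_{i=1}^m\big(q_Y(b_i)-q_Y(a_i)\big)\le2\osc Y.
\]
This proves \eqref{eq:apriori}.

Since $j_\theta$ has integral zero, $|j_\theta|\le2\osc Y$. By Helly's selection theorem, there are $\theta_n\uparrow1$ such that $j_{\theta_n}$ converges pointwise, and hence in $L^1$, to an increasing function $j$ satisfying the bound in \eqref{eq:apriori}. Passing to the limit in $j_{\theta_n}=\theta_n(j_{\theta_n}-d)^*$ gives $j=(j-d)^*$ almost everywhere.
\end{proof}

The second lemma is needed only for unbounded risks. It concerns finite measures on $\R$ with finite first moment, for which the convex order is defined as before and includes equality of masses. The measure $n'$ below is the shadow of \citet{BJ16}, and its construction by a convex minorant is due to \citet{BHN22}. What we need in addition is its bounded support.

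\begin{lemma}\label{lem:split}
Suppose that $m'+m''\cx n$, that $m'$ is supported in $[a,b]$, and that $m''$ gives positive mass to both $(-\infty,a]$ and $[b,\infty)$. Then $n=n'+n''$ for some measures with $m'\cx n'$ and $m''\cx n''$, where $n'$ has bounded support.
\end{lemma}

\begin{proof}
Let $G_m(t)=\int|x-t|\,m(\d x)$. We use two standard facts \citep[Section 4]{BJ16}. If $m\cx n$, then $G_n-G_m$ is nonnegative and vanishes at $\pm\infty$. Conversely, if $h$ is convex and $h-G_m$ is nonnegative and vanishes at $\pm\infty$, then $h=G_n$ for the measure $n=h''/2$, and $m\cx n$.

Put $g=G_n-G_{m'}$. Then $g-G_{m''}$ is nonnegative and vanishes at $\pm\infty$. Let $h$ be the greatest convex minorant of $g$. Since $G_{m''}\le h\le g$, we have $h=G_{n''}$ with $m''\cx n''$.

Next, put $k=G_n-h$. The difference $k-G_{m'}=g-h$ is nonnegative and vanishes at $\pm\infty$. Near a point where $h<g$, the function $h$ is affine, so $k$ is convex there. At a point where $h=g$, the function $k$ touches its convex minorant $G_{m'}$. Thus, the continuous function $k$ has a local supporting line at every point, and so it is convex. Hence, $k=G_{n'}$ with $m'\cx n'$, and $n'+n''=n$.

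Since $m''\cx n''$ and $m''([b,\infty))>0$, the support of $n''$ contains a point $t\ge b$. The function $h$ is not affine near $t$. Therefore $h(t)=g(t)$, that is, $G_{n'}(t)=G_{m'}(t)$. As $m'$ and $n'$ have the same mass and first moment,
\[
\int(x-t)_+\,n'(\d x)=\int(x-t)_+\,m'(\d x)=0.
\]
So $n'$ is supported in $(-\infty,t]$. The lower bound on its support is symmetric.
\end{proof}

\paragraph{(i) implies (ii).}
We first construct an increasing function $j$ and a measurable function $y$ on $(0,1)$ such that, under Lebesgue measure,
\begin{equation}\label{eq:goal}
y\text{ has the law of }Y,\qquad\text{and}\qquad j':=j+q_X-y\text{ has the law of }j.
\end{equation}
If $Y$ is bounded, then so is $X$. In this case, take $y=q_Y$ and take $j$ from Lemma~\ref{lem:fixed}, adding a constant so that $\inf j=0$.

Suppose now that $Y$ is unbounded, and let $\nu$ be its law. Choose a strictly increasing sequence $(t_k)_{k\in\mathbb Z}$ with limits $0$ and $1$. Let $\mu_k$ be the image under $q_X$ of Lebesgue measure on $B_k=(t_k,t_{k+1}]$. Each $\mu_k$ has bounded support, and $\sum_k\mu_k\cx\nu$.

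Treat the indices in the order $0,1,-1,2,-2,\dots$. At index $k$, apply Lemma~\ref{lem:split} with $m'=\mu_k$, with $m''$ equal to the sum of the measures to be treated later, and with $n$ equal to the unused part of $\nu$. The hypothesis on $m''$ holds for $a=\inf_{B_k}q_X$ and $b=\sup_{B_k}q_X$, because untreated blocks remain on both sides of $B_k$. We obtain measures $\nu_k$ of bounded support with $\mu_k\cx\nu_k$ and $\sum_k\nu_k\le\nu$. Both sides of the last inequality have mass one, so $\sum_k\nu_k=\nu$.

On $B_k$, let $y$ be the increasing function with image measure $\nu_k$. After rescaling $B_k$ to $(0,1)$, Lemma~\ref{lem:fixed} gives a bounded increasing function $j_k$ on $B_k$ that has the same distribution as $j_k+q_X-y$ on $B_k$. Adding a constant to $j_k$ preserves this property. Since each $j_k$ is bounded, we can choose these constants so that the $j_k$ join into a nonconstant increasing function $j$. This proves \eqref{eq:goal}.

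It remains to build the contract. Put $z=q_X+j$. For $p<p'$, we have $0\le j(p')-j(p)\le z(p')-z(p)$. Consequently,
\[
I(x)=\inf_{p\in(0,1)}\big\{j(p)+(x-z(p))_+\big\}
\]
is finite, increasing and 1-Lipschitz, and $I(z(p))=j(p)$ for all $p$. In the bounded case, $I\ge0$ and $I(x)\to\infty$ as $x\to\infty$. In the unbounded case, $j$ is nonconstant. Thus, $I$ is an LC indemnity in both cases.

Let $U$ and $U'$ be independent and uniform on $(0,1)$, and put $Z=z(U)$. By \eqref{eq:goal}, $j'(U)\laweq I(Z)$. Use $U'$ to draw $W$ from the conditional law of $Z$ given $I(Z)=s$, evaluated at $s=j'(U)$. Then $(W,j'(U))\laweq(Z,I(Z))$, so that $W\laweq Z$ and $I(W)=j'(U)$ almost surely. Finally,
\[
Z-I(Z)=q_X(U)\laweq X\qquad\text{and}\qquad Z-I(W)=z(U)-j'(U)=y(U)\laweq Y.
\]
The additional claims for bounded $Y$ follow from the bound in Lemma~\ref{lem:fixed}.

\paragraph{(ii) implies (i).}
We give the argument because $Z$ need not be integrable. We use the following observation of \citet{S77}: if $A\laweq B$ and $A-B\in L^1$, then $\E[A-B]=0$. To see this, truncate $A$ and $B$ at $\pm n$ and apply dominated convergence.

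Put $J=I(Z)$ and $J'=I(W)$. We may assume that $X=Z-J$ and $Y=Z-J'$. Then $J-J'=Y-X$ is integrable, and so $\E[X]=\E[Y]$. Fix $t\in\R$. If $\p(X>t)\in\{0,1\}$, then $\E[(X-t)_+]\le\E[(Y-t)_+]$ is immediate. Otherwise, since $I$ and $r_I$ are increasing, $\ell=\inf\{I(z):r_I(z)>t\}$ is finite, with $J\ge\ell$ on $\{X>t\}$ and $J\le\ell$ on $\{X\le t\}$. Hence,
\[
(Y-t)_+-(X-t)_+\ge(J-J')\id_{\{X>t\}}\ge(J-\ell)_+-(J'-\ell)_+ .
\]
The right-hand side is bounded in absolute value by $|J-J'|$, so its mean is zero by the same observation. Thus, $X\cx Y$.\hfill$\square$

\subsection{Proof of Corollary~\ref{co:exact}}

Let $X\cx Y$ be bounded, and take $I\ge0$, $Z$ and $W$ from Theorem~\ref{th:exact}. Put $\pi=\rho(I(Z))$, $\tilde Z=Z-\pi$ and $\tilde W=W-\pi$. Let $C\in\mathcal C_\rho$ have the indemnity $z\mapsto I(z+\pi)$. Then
\[
\tilde Z+C(\tilde Z)=Z-I(Z)\laweq X\qquad\text{and}\qquad\tilde Z+C(\tilde W)=Z-I(W)\laweq Y.
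\]
Together with \eqref{eq:classic}, this shows that the insurance pairs of $\mathcal C_\rho$ and the bounded pairs in convex order give the same pairs of laws. Both items follow.\hfill$\square$

\subsection{Auxiliary results for Sections~\ref{sec:five} and~\ref{sec:depth}}

For an indemnity $I$, let $\sP[I]$ be insurance propensity to the standard contracts with indemnity $I$ at all premiums. This class is unchanged when $I$ is replaced by $I(\cdot+c)+c'$. Put $I_\lambda(z)=\lambda I(z/\lambda)$ for $\lambda>0$.

We often use reflection. Replacing $I$ by $z\mapsto-I(-z)$, and each risk by its negative, exchanges $\sR_v$ with $\sL_v$ and exchanges right depth with left depth.

\begin{lemma}\label{lem:reduce}
The notion $\sP(\mathcal C)$ is translation invariant if and only if it equals $\bigcap_I\sP[I]$. It is affine invariant if and only if it equals $\bigcap_I\bigcap_{\lambda>0}\sP[I_\lambda]$. Here, $I$ runs over the indemnities in $\mathcal C$.
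\end{lemma}

\begin{proof}
If $Z\laweq W$, then $C(Z)$ and $C(W)$ carry the same premium. So both intersections are contained in $\sP(\mathcal C)$. The identity
\[
\lambda\big(Z+\pi-I(W)\big)+c=\lambda Z+(\lambda\pi+c)-I_\lambda(\lambda W)
\]
shows that they have the stated invariance. Since $c$ is arbitrary, it also gives the reverse inclusions when $\sP(\mathcal C)$ is invariant.
\end{proof}

We identify $x\in\R^n$ with a random variable taking the values $x_1,\dots,x_n$ on $n$ equally likely events, and we write $e_1,\dots,e_n$ for the unit vectors. Call $(x,y)$ a \emph{$v$-pair} if
\begin{itemize}
\item $x_1\le\dots\le x_n$;
\item $\sum_{l\ge k}(y_l-x_l)\ge0$ for all $k$, with equality for $k=1$;
\item $x_l\ge x_n-v$ whenever $y_l>x_l$.
\end{itemize}
The first two conditions imply $x\cx y$.

\begin{lemma}\label{lem:discrete}
\begin{enumerate}[label={\rm(\roman*)}]
\item If $X\le\beta$, $\E[X]=\E[Y]$, and $Y\le X$ on $\{X<\beta\}$, then $X\le_0^{\rm R}Y$. In particular, $x\le_0^{\rm R}y$ for every $0$-pair.
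\item Let $v\in[0,\infty]$. A continuous risk preference with $x\succsim y$ for all $v$-pairs belongs to $\sR_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $F_X\le F_Y$ on $(-\infty,\beta)$ and $F_X=1\ge F_Y$ on $[\beta,\infty)$. A single crossing with equal means gives $X\cx Y$. The remaining condition holds because $\overline X\le\beta$.

(ii) Let $X\le^{\rm R}_vY$. Let $x_l$ and $y_l$ be the averages of $q_X$ and $q_Y$ over the cell $((l-1)/n,l/n)$. The first two conditions hold by \eqref{eq:quant}. On the initial interval $A=\{q_X<\overline X-v\}$, we have $q_Y\le q_X$. Thus, a cell contained in $A$ has $y_l\le x_l$, and a cell disjoint from $A$ has $x_l\ge\overline X-v\ge x_n-v$.

At most one cell is of neither kind. If its index satisfies $l<n$ and $y_l>x_l$, move the excess $y_l-x_l$ from $y_l$ to $y_n$. The result is a $v$-pair. As $n\to\infty$, these pairs are uniformly bounded and converge in distribution to $X$ and $Y$. Continuity gives $X\succsim Y$.
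\end{proof}

\begin{lemma}\label{lem:flat}
Let $I$ be LC, with $I=0$ on $(-\infty,0]$ and $I>0$ on $(0,\infty)$. Then $\sP[I]=\sR_v$, where $v=\sup r_I\in[0,\infty]$.
\end{lemma}

\begin{proof}
Write $r=r_I$. To prove $\sR_v\subseteq\sP[I]$, let $X=r(Z)$ and $Y=Z-I(W)$ with $Z\laweq W$. Then $X\cx Y$ and $\overline X\le v$. If $t<\overline X-v$, then $t<0$. On $\{X\le t\}$, we then have $Z<0$ and $I(Z)=0\le I(W)$, so that $Y\le X\le t$. Hence, $X\le^{\rm R}_vY$. Adding a premium to both sides preserves this relation.

Conversely, let ${\succsim}\in\sP[I]$ and let $(x,y)$ be a $v$-pair. By Lemma~\ref{lem:discrete}, it suffices to show that $x\succsim y$.

\emph{Case $v=0$.} Here $I(z)=z_+$, and we use the cyclic construction of \citet[Theorem 6]{CWW25}. Suppose that $x\ne y$, and let $i_1,\dots,i_m$ be the indices with $y_i>x_i$. At all of them, $x$ takes its maximum $M$. Choose $k$ with $y_k<x_k$, and let $\delta$ be the smallest of $(x_k-y_k)/m$ and the numbers $y_{i_s}-x_{i_s}$.

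Put $z_{i_s}=s\delta$, and put $z_l=x_l-M$ at all other indices. Permute $z$ into $w$ by setting $w_{i_1}=z_k$, $w_{i_s}=z_{i_{s-1}}$ for $s\ge2$, and $w_k=z_{i_m}$. Then
\[
x=z+M-I(z)\succsim z+M-I(w)=x+\delta(e_{i_1}+\dots+e_{i_m})-m\delta e_k=:x'.
\]
The vector $x'$ has the same sum as $y$, and it agrees with $y$ in more coordinates than $x$ does. It is also maximal at every index with $y_i>x_i'$. Repeating the step gives $x\succsim y$.

\emph{Case $v>0$.} We first show that, for any vector $a\in\R^n$, any $k\ne i$ and any $\delta>0$,
\begin{equation}\label{eq:transfer}
a_k\le a_i\ \text{ and }\ \max a\le a_i+v\quad\implies\quad a\succsim a+\delta(e_i-e_k).
\end{equation}
Suppose first that $a_k\le a_i-\eta$ and $\max a<a_i+v-\eta$ for some $\eta>0$. For $\delta\le I(\eta)$, choose $\varepsilon\in(0,\eta]$ with $I(\varepsilon)=\delta$, and put $\pi=a_i-r(\varepsilon)\ge a_i-\eta$. Set $z_i=\varepsilon$ and $z_k=a_k-\pi\le0$. For each other index $l$, we have $a_l-\pi<v$, so we can choose $z_l$ with $r(z_l)=a_l-\pi$. Let $w$ be $z$ with coordinates $i$ and $k$ exchanged. Then
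\[
a=z+\pi-I(z)\succsim z+\pi-I(w)=a+\delta(e_i-e_k).
\]
The new vector satisfies the same two inequalities with the same $\eta$, so repetition gives the conclusion for every $\delta>0$. To obtain \eqref{eq:transfer} in general, apply this to $a+2\eta e_i$ with $0<\eta<v$, and let $\eta\to0$.

Now, $\sum_{l\le k}(y_l-x_l)\le0$ for all $k$. Hence, each positive coordinate of $y-x$ can be offset against negative coordinates with smaller indices. This writes $y-x$ as a finite sum of transfers $\delta(e_i-e_k)$ with $k<i$, $y_k<x_k$ and $y_i>x_i$. After subdividing, we may assume that $\delta\le v$ in each transfer.

Apply the transfers to $x$ one at a time, always choosing one whose receiving coordinate $i$ has the smallest current value, say $c$. Receiving coordinates only rise and giving coordinates only fall. Thus, $c$ does not decrease from one step to the next, and the current value of the giver is at most $x_k\le x_i\le c$. Every earlier step left its receiver at a value of at most $c+v$, and all initial values are at most $x_n\le x_i+v\le c+v$. So \eqref{eq:transfer} applies at every step, and $x\succsim y$.
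\end{proof}

Call $z_0$ a \emph{point of increase} of $I$ if $I(z_0-h)<I(z_0+h)$ for all $h>0$. The next lemma adapts the construction in \citet[Theorem 4]{CWW25}.

\begin{lemma}\label{lem:strong}
Let $\mathcal I$ be a family of continuous indemnities. Suppose that, for each $N>0$, some $I\in\mathcal I$ has a point of increase $z_0$ with $[r_I(z_0)-N,\ r_I(z_0)+N]\subseteq r_I(\R)$. Then $\bigcap_{I\in\mathcal I}\sP[I]=\sS$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is \eqref{eq:classic}. For the converse, we use \citet[Proposition 3]{CWW25}. It states that a continuous risk preference is strongly risk averse on simple random variables if the following holds. Whenever a simple $Y$ equals $a_1<a_2$ on events $A_1,A_2$ of equal positive probability, there is $\delta\in(0,(a_2-a_1)/2]$ with $Y+\delta\id_{A_1}-\delta\id_{A_2}\succsim Y$. Lemma~\ref{lem:discrete}(ii) then extends strong risk aversion to $L^\infty$.

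Given such a $Y$, choose $I$ and $z_0$ for $N=\osc Y$. By continuity, there is $h>0$ such that
\[
2h+\delta=a_2-a_1,\qquad\text{where }\delta=I(z_0+h)-I(z_0-h)>0.
\]
Put $\pi=a_2-z_0-h+I(z_0-h)$. Then $\pi+r_I(z_0)\in[a_1,a_2]$, so every value of $Y-\pi$ lies in $r_I(\R)$. Choose a simple $Z$ with $Z=z_0-h$ on $A_1$, $Z=z_0+h$ on $A_2$, and $r_I(Z)=Y-\pi$ elsewhere. Let $W$ be $Z$ with its values on $A_1$ and $A_2$ exchanged. For any preference in $\sP[I]$,
\[
Y+\delta\id_{A_1}-\delta\id_{A_2}=Z+\pi-I(Z)\succsim Z+\pi-I(W)=Y.
\]
If $\delta>(a_2-a_1)/2$, replace $\delta$ by $a_2-a_1-\delta>0$. This does not change the law of the left-hand side.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:distinct}}

Fix $u\in[0,\infty)$, $v\in\{-\infty\}\cup[0,\infty)$ and $\eta>0$. Put $\phi(x)=\big||x|-\eta\big|$ and
\begin{equation}\label{eq:V}
V(X)=\E[(-X-u-\eta)_+]\cdot\E[(X-v-\eta)_+]\cdot\E[\phi(X)],
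\end{equation}
where the middle factor is omitted if $v=-\infty$. Let $X\succsim Y$ mean $V(X)\le V(Y)$. This is a complete and continuous risk preference.

We first show that it belongs to $\sR_v$ when $v\ge0$. Let $X\le_v^{\rm R}Y$. If $\overline X\le v+\eta$, then $V(X)=0\le V(Y)$. Otherwise, $F_X\le F_Y$ on $(-\infty,\eta]$. The function $\psi(x)=\phi(x)-x$ is decreasing, and it is constant on $[\eta,\infty)$. Since the means agree,
\[
\E[\phi(Y)]-\E[\phi(X)]=\int_{-\infty}^\eta\big(F_Y(t)-F_X(t)\big)\big(-\psi'(t)\big)\,\d t\ge0.
\]
The other two factors are nonnegative and increase in the convex order. Thus, $V(X)\le V(Y)$. As $\phi$ is even, the reflected argument shows that the preference belongs to $\sL_u$, and hence to $\sW$. So it belongs to $\sL_u\cap\sR_v$ in all cases.

Now let $v'\in[0,\infty]$ satisfy $v'>v$. If $v\ge0$, choose $\eta$ with $v+2\eta\le v'$, and let $X$ be uniform on $\{-u-2\eta,\ 0,\ v+2\eta\}$. If $v=-\infty$, let $X$ be uniform on $\{-u-2\eta,\ 0\}$. Obtain $Y$ by splitting the atom at $0$ equally between $-\eta$ and $\eta$. Then $X\le^{\rm R}_{v'}Y$. The last factor of $V$ strictly decreases, while the others are positive and unchanged. So the preference is not in $\sR_{v'}$.

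We have shown that $\sL_u\cap\sR_v\not\subseteq\sR_{v'}$. This also holds for $u=-\infty$, since $\sL_0\subseteq\sL_{-\infty}$. Together with the reflected statement, it proves the proposition.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:five}}

By Lemma~\ref{lem:reduce}, it suffices to compute $\mathsf Q[I]=\bigcap_{\lambda>0}\sP[I_\lambda]$ for one continuous indemnity $I$. Write $r=r_I$, and let
\[
O=\{z:\inf r<r(z)<\sup r\}.
\]

\paragraph{Indemnities that are not elementary.}
Suppose that $O$ contains no point of increase. Then $I$ is locally constant on the open set $O$, so $r$ has slope one there. We claim that $r$ is increasing. Otherwise, $r(z)>c>r(z')$ for some $z<z'$ and some $c$. The last point of $[z,z']$ at which $r\ge c$ satisfies $r=c$, and so it lies in $O$. But then $r>c$ immediately to its right, a contradiction.

It follows that either $r$ is constant, or $O$ is an interval $(\alpha,\beta)$ and $r$ is constant on each side of it. Since $I$ is nonconstant, $O\ne\R$. Thus, $I$ has the form \eqref{eq:elem}.

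Hence, if $I$ is not elementary, it has a point of increase $z_0$ with $r(z_0)$ in the interior of the interval $r(\R)$. The indemnity $I_\lambda$ has the point of increase $\lambda z_0$ and the retention $\lambda r(\cdot/\lambda)$. Taking $\lambda$ large, we see that Lemma~\ref{lem:strong} applies. So $\mathsf Q[I]=\sS$.

\paragraph{Full, deductible and limit indemnities.}
Rescaling preserves each type. For a full indemnity, $\mathsf Q[I]=\sW$ by \citet[Theorem 1]{MMWW25}, which states that propensity to full insurance at all premiums is equivalent to weak risk aversion. For a deductible, $\mathsf Q[I]=\sR_0$ by Lemma~\ref{lem:flat}. For a limit, $\mathsf Q[I]=\sL_0$ by reflection.

\paragraph{Corridor indemnities.}
Up to shifts, the rescalings of $I$ are the functions $z_+-(-w-z)_+$ for $w>0$. For large $w$, this function agrees with $z_+$ on the range of a given bounded loss. Hence, $\mathsf Q[I]\subseteq\sR_0$, and $\mathsf Q[I]\subseteq\sL_0$ by reflection.

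For the converse, let $I$ be any corridor indemnity \eqref{eq:elem} with $c=0$, and let $Z\laweq W$ be bounded. Put $J=I(Z)$, $J'=I(W)$, $X=Z-J$ and $Y=Z-J'$. Then $\alpha\le X\le\beta$. Moreover, $J>0$ only on $\{X=\beta\}$, and $J<0$ only on $\{X=\alpha\}$. Define
\[
A=(Y\wedge\beta-X)_+\qquad\text{and}\qquad B=(X-Y)_+\id_{\{X=\alpha\}}.
\]
On $\{X=\beta\}$ we have $A=0$, and elsewhere $J\le0$. Therefore, $A\le(J\wedge0-J'\wedge0)_+$. Similarly, $(J'\wedge0-J\wedge0)_+$ vanishes unless $J<0$, and so it is at most $B$. These two bounds have the same mean, because $J\laweq J'$. Hence, $\E[A]\le\E[B]$.

Choose $\kappa\in[0,1]$ such that $X'=X+A-\kappa B$ has the same mean as $X$. We have $X\ge\alpha$, and $X'\ge X$ on $\{X>\alpha\}$. The reflection of Lemma~\ref{lem:discrete}(i) gives $X\le^{\rm L}_0X'$. Next, $X'=Y\wedge\beta$ on $\{Y\ge X\}$, and $Y\le X'\le X$ on $\{Y<X\}$. Thus, $X'\le\beta$, and $Y\le X'$ on $\{X'<\beta\}$. Lemma~\ref{lem:discrete}(i) gives $X'\le^{\rm R}_0Y$.

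Every preference in $\sL_0\cap\sR_0$ therefore satisfies $X+\pi\succsim X'+\pi\succsim Y+\pi$ for all $\pi$. So $\mathsf Q[I]=\sL_0\cap\sR_0$.

\paragraph{The list.}
The five notions are closed under intersection, and they are distinct by Proposition~\ref{prop:distinct}. Each of them equals $\mathsf Q[I]$ for some $I$, and so it is obtained from the rescalings of $I$ at all premiums.\hfill$\square$

\subsection{Proof of Corollary~\ref{co:double}}

If $\sP(\mathcal C)\ne\sS$, then $\sP(\mathcal C)$ contains $\sL_0\cap\sR_0$ by Theorem~\ref{th:five}. In particular, it contains the preference given by \eqref{eq:V} with $u=v=0$ and $\eta=2$. Let $X$ be symmetric, with $|X|=3$ with probability $p$ and $|X|=1$ otherwise. Then $V(X)=p^2/4$ and $V(2X)=16p^3$. For $0<p<1/64$, the relation $X\succsim2X$ fails.\hfill$\square$

\subsection{Proofs of Theorem~\ref{th:depth} and Corollary~\ref{co:chain}}

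Let $I$ be LC with $\inf r_I=-\infty$. We claim that
\begin{equation}\label{eq:single}
\sP[I]=\sR_{v(I)}.
\end{equation}
Put $d=\inf\{z:I(z)>\inf I\}$. If $d$ is finite, shift $I$ so that $d=0$ and $I(0)=0$. Then $v(I)=\sup r_I$, and Lemma~\ref{lem:flat} gives \eqref{eq:single}. If $d=-\infty$, then $v(I)=\infty$, and $I$ has points of increase $z_n\to-\infty$. Since $r_I(z_n)\to-\infty$ and $r_I(\R)$ is an interval unbounded below, Lemma~\ref{lem:strong} gives $\sP[I]=\sS$. This proves \eqref{eq:single}.

By reflection, $\sP[I]=\sL_{u(I)}$ if $\sup r_I=\infty$. For a full indemnity, $\sP[I]=\sW$, which contains all the other classes.

Next, $\bigcap_{v'<v}\sR_{v'}=\sR_v$ for $v\in(0,\infty]$. For finite $v$, this follows from continuity, because $X\le_v^{\rm R}Y$ implies $\lambda X\le^{\rm R}_{\lambda v}\lambda Y$ for $\lambda\in(0,1)$. For $v=\infty$, it holds because $X\cx Y$ implies $X\le^{\rm R}_{v'}Y$ whenever $v'\ge\osc X$. The same is true for the left-handle notions. Lemma~\ref{lem:reduce} now gives the formula in Theorem~\ref{th:depth}.

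For finite $v\ge0$, the indemnity $\frac12(z_+\wedge2v)+(z-2v)_+$ yields $\sR_v$, and its reflection yields $\sL_v$. A full indemnity yields $\sW$, and a proportional one yields $\sS$. This proves the last claim of the theorem.

Finally, $I\ge0$ implies $r_I(z)\le z$. So \eqref{eq:single} applies to every indemnity in Corollary~\ref{co:chain}, and the corollary follows by taking the intersection.\hfill$\square$

\subsection{Details of Example~\ref{ex:floor}}\label{app:floor}

The notion $\sP(\mathcal C)$ is affine invariant by Lemma~\ref{lem:reduce}. Following the strong increases in risk of \citet{MO85}, let $X\succsim Y$ mean that $X\cx Y$ and
\[
\p(Y\in B)\le\p(X\in B)\quad\text{for all Borel sets }B\subseteq(\underline X,\overline X).
\]
This relation is transitive, because the interval $(\underline X,\overline X)$ grows along the convex order. It is also continuous. Indeed, if $X_n\to X$ in distribution, then each compact subset of $(\underline X,\overline X)$ lies in $(\underline{X_n},\overline{X_n})$ for large $n$. The inequality then passes to the limit when tested on nonnegative continuous functions with compact support in $(\underline X,\overline X)$.

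For a contract in $\mathcal C$, put $X=Z+C(Z)$ and $Y=Z+C(W)$. Then $X\in[\pi,\pi+\lambda)$ and $Y-X\in\lambda\mathbb Z$. Thus, $Y=X$ whenever $Y\in(\underline X,\overline X)$, and so ${\succsim}\in\sP(\mathcal C)$.

Now let $X=\pm1$ with equal probabilities, and obtain $Y$ by splitting the atom at $1$ equally between $0$ and $2$. Then $X\le^{\rm R}_0Y$, but $X\succsim Y$ fails. Hence, ${\succsim}\notin\sR_0$, and ${\succsim}\notin\sL_0$ by reflection. This excludes the four notions other than $\sW$.

To exclude $\sW$, consider the preference under which $X$ is preferred to $Y$ exactly when $X\laweq Y$ or $X=\E[Y]$; it is used for a similar purpose by \citet[Theorem 3]{CWW25}. It belongs to $\sW$. Take $\lambda=1$, $\pi=0$, $Z$ uniform on $\{0,3/2\}$ and $W=3/2-Z$. The two positions are uniform on $\{0,1/2\}$ and on $\{-1,3/2\}$, and this preference does not rank them. So it is not in $\sP(\mathcal C)$.\hfill$\square$

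\end{document}
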